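\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CH{\mathcal{H}}
\newcommand\CI{\mathcal{I}}
\newcommand\CK{\mathcal{K}}
\newcommand\CN{\mathcal{N}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\wh{\widehat}
\newcommand\Av{\operatorname{Av}}

\begin{document}
\title[Sum-free and product-free subsets]{The optimal constant for subsets that are both sum-free and product-free}
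\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By an argument of Erd\H{o}s, any $n$ real numbers other than $0$ and $1$ include at least $n/9$ among which neither $x+y=z$ nor $xy=z$ has a solution. We prove that the constant $1/9$ is optimal, both for sets of real numbers and for sequences of integers. For sets of non-square positive integers we show that the optimal constant is $1/6$. The main tool is a bound for the density of a sum-free set of rationals, and of the perfect powers in it, inside any multiplicatively structured set.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite set of real numbers. A subset $B\subset A$ is \emph{sum-free} if it contains no solution to $x+y=z$, and \emph{product-free} if it contains no solution to $xy=z$. In both cases $x=y$ is allowed. We call $B$ \emph{doubly free} if it has both properties. Such a set contains neither $0$ nor $1$.

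Erd\H{o}s \cite{Erdos} proved in 1965 that every set of $n$ nonzero real numbers has a sum-free subset of size at least $n/3$. The bound was improved in the lower order term by Alon and Kleitman \cite{AK}, who also considered sequences, by Bourgain \cite{Bourgain} and by Bedert \cite{Bedert}; see \cite{Power} for recent power bounds. Whether the constant $1/3$ is optimal was unknown for almost fifty years, until Eberhard, Green and Manners \cite{EGM} showed that it is. Eberhard \cite{Eberhard} gave a second proof.

Doubly free sets were first studied by Kurlberg, Lagarias and Pomerance \cite{KLP}, who showed that the supremum of their upper densities in the positive integers is $1/2$. Soe and Souza \cite{SS} recently found their maximal density in every large finite field; in $\mathbb{F}_p$ it is $1/6+o(1)$. In those results the ambient set is fixed. We consider Erd\H{o}s's form of the problem, in which it is arbitrary. Define
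$$
f(n)=\min_{A\subset\R\setminus\{0,1\},\ |A|=n}\ \max\{|B|: B\subset A\text{ is doubly free}\}.
$$
Erd\H{o}s's argument, used twice, gives $f(n)\geq n/9$. We know of no earlier upper bound beyond $f(n)\leq(1/3+o(1))n$, which follows from \cite{EGM}. The sum-product phenomenon might suggest that no set is extremal for both operations, so that $1/9$ could be improved. We show that it cannot.

\begin{theorem}\label{thm:real}
We have $f(n)=(1/9+o(1))n$ as $n\to\infty$.
\end{theorem}

The constant remains optimal for integers, if terms may be repeated.

\begin{theorem}\label{thm:integer}
For every $\eps>0$ there is a finite sequence $a_1,\dots,a_n$ of integers greater than $1$ such that $|\{i:a_i\in B\}|\leq(1/9+\eps)n$ for every doubly free set $B$.
\end{theorem}

Perfect powers are essential here, since without squares the answer changes.

\begin{theorem}\label{thm:nonsquare}
Let $f_0(n)$ be defined like $f(n)$, with $A$ ranging over sets of $n$ positive integers none of which is a square. Then $f_0(n)=(1/6+o(1))n$ as $n\to\infty$.
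\end{theorem}

\begin{example}\label{ex:lower}
The lower bounds come from random characters, as in \cite{Erdos}. Let $I=\{e^{2\pi it}:1/3<t<2/3\}$, a product-free arc of the unit circle. Given a finite set $A\subset\R\setminus\{0,1\}$, let $\chi$ and $\chi'$ be independent Haar-random characters of the additive and the multiplicative group generated by $A$. Then
$$
B=\{a\in A:\chi(a)\in I,\ \chi'(a)\in I\}
$$
is doubly free. Both $\chi(a)$ and $\chi'(a)$ are uniform on the circle, except that $\chi'(-1)$ is uniform on $\{\pm1\}$. So each $a$ lies in $B$ with probability at least $1/9$, and $f(n)\geq n/9$.

For positive integers we may instead let $\chi'$ be completely multiplicative with independent uniform signs at the primes. Each non-square then lies in $B$ with probability $1/6$, so $f_0(n)\geq n/6$. Both arguments apply to sequences.
\end{example}

\begin{remark}\label{rem:powers}
Take a sequence as in Theorem \ref{thm:integer}. By Example \ref{ex:lower}, the proportion of its terms that are squares is at least $1/3-6\eps$. On the other hand, the fourth powers are sum-free by Fermat's theorem, so their proportion is at most $1/3+3\eps$. Our proof meets both constraints by placing exactly one third of the weight on high powers.
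\end{remark}

\begin{remark}
We do not determine the constant for arbitrary \emph{sets} of integers greater than $1$. Our results place it between $1/9$ and $1/6$. For sum-free subsets alone, dilations allow one to pass from sequences to sets \cite{Eberhard}, but dilations do not preserve the equation $xy=z$.
\end{remark}

The corresponding problem for subsets that are both additive and multiplicative Sidon sets was posed by Ruzsa \cite{Ruzsa}; see Pach and Zakharov \cite{PZ}. The technique of enclosing a set in two structured sets, and showing that these are independent, appears over finite fields in work of Semchankau \cite{Semchankau}, Shao \cite{Shao}, and Soe and Souza \cite{SS}. We use a version of it over $\Q$, with Kneser's theorem applied to both operations as in \cite{Shao}. Our arguments are infinitary and give no rates of convergence.

\section{Proof outline}\label{sec:outline}

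Theorem \ref{thm:integer} needs the full strength of our tools, so we organize the outline around it. Let $G=\Q_{>0}$ be the multiplicative group of positive rationals, and let $G^{[k]}$ be its subgroup of $k$th powers. For $C\subset G$ put $C^{1/\ell}=\{x\in G:x^\ell\in C\}$. We write $\E_{x\in F}$ for the average over a finite set $F$.

Fix finite sets $F_N\subset G$ such that
\begin{equation}\label{eq:folner}
|(aF_N+b)\triangle F_N|=o(|F_N|)\qquad\text{for all }a\in G,\ b\in\Q.
\end{equation}
Such double F{\o}lner sequences were introduced by Bergelson and Moreira \cite{BM}. To handle finitely many $a$ and $b$, take a finite set $\Phi\subset G$ that is almost invariant under multiplication by each $a$. Then take a finite set $Y\subset\Q$ that is almost invariant under adding each $b/d$ with $d\in\Phi$. Translate $Y$ so far to the right that the sets $dY$, $d\in\Phi$, are disjoint subsets of $G$, and take their union.

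We say that $C\subset G$ is an \emph{$\ell$-limit} of $B\subset G$ if for every finite $Y\subset C$ there is $t\in G$ with $t^\ell Y\subset B$. Define
$$
d_\ell(C)=\limsup_{N\to\infty}\E_{x\in F_N}\Big(\frac23\,1_C(x)+\frac13\,1_C(x^\ell)\Big).
$$

\begin{theorem}\label{thm:main}
Let $B\subset G$ be doubly free and let $\eta>0$. There is a positive integer $\ell_0$ such that $d_\ell(C)\leq1/9+\eta$ for every multiple $\ell$ of $\ell_0$ and every $\ell$-limit $C$ of $B$.
\end{theorem}

We return to finite sequences through Fatou's lemma, a device also used in \cite{Eberhard}.

\begin{proof}[Proof of Theorem \ref{thm:integer} assuming Theorem \ref{thm:main}]
Suppose that the theorem fails for some $\eps$, and put $c=1/9+\eps$. Then every probability measure on $\{2,\dots,M\}$ gives mass at least $c$ to some doubly free set. By the minimax theorem, there is a random doubly free subset of $\{2,\dots,M\}$ that contains each element with probability at least $c$. Give spaces of subsets the product topology, and take a weak limit point as $M\to\infty$. We obtain a random doubly free set $B\subset\{2,3,\dots\}$ with $\PP(a\in B)\geq c$ for every integer $a\geq2$.

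Put $C_{\ell,n}=(n!)^{-\ell}B$. Along a subsequence of $n$, the joint law of $B$ and $(C_{\ell,n})_{\ell\geq1}$ converges weakly to that of random sets $B$ and $(C_\ell)_{\ell\geq1}$. For $x\in G$ the number $(n!)^\ell x$ is eventually an integer greater than $1$. Hence $\PP(x\in C_\ell)\geq c$.

We claim that almost surely each $C_\ell$ is an $\ell$-limit of $B$. Fix $\ell$ and a finite set $Y\subset G$. Let $\CN$ be the family of sets that contain $t^\ell Y$ for no $t\in G$. Given $\delta>0$, by imposing only finitely many of these conditions we get a clopen family $\CN'\supset\CN$ with $\PP(B\in\CN'\setminus\CN)\leq\delta$. Since $Y\subset C_{\ell,n}$ implies $B\notin\CN$,
$$
\PP(B\in\CN,\ Y\subset C_\ell)\leq\lim_n\PP(B\in\CN',\ Y\subset C_{\ell,n})\leq\delta.
$$
There are countably many pairs $(\ell,Y)$, so the claim follows. Two applications of Fatou's lemma, followed by Theorem \ref{thm:main}, now give
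$$
c\leq\E\Big(\limsup_{k\to\infty}d_{k!}(C_{k!})\Big)\leq\frac19,
$$
which is a contradiction.
\end{proof}

The proof of Theorem \ref{thm:main} has two ingredients, which we describe next.

\subsection{A Kneser-type theorem for hulls}

Let $\Gamma$ be a countable torsion-free abelian group, written additively for now. Characters take values in the unit circle. A \emph{$\Gamma$-system} is a probability space $(\Omega,\mu)$ with a measure-preserving action $(T_v)_{v\in\Gamma}$, and we write $T_vg=g\circ T_v$.

Let $\CK$ be the $\sigma$-algebra generated by all functions that are eigenfunctions of $k\Gamma$ for some $k\geq1$. The bounded functions of this kind are closed under products and conjugation, and their span is dense in $L^2(\CK)$. Let $\CI\subset\CK$ be generated by all sets that are invariant under $k\Gamma$ for some $k\geq1$.

\begin{definition}
The \emph{hull} of a measurable set $E$ is $H(E)=\{\E(1_E\mid\CK)>0\}$. We put
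$$
\kappa(E)=\|\E(1_{H(E)}\mid\CI)\|_\infty,\qquad \Av(E)=\{v\in\Gamma:\mu(E\cap T_v^{-1}E)=0\}.
$$
\end{definition}

Up to null sets, $H(E)$ is the smallest $\CK$-measurable set containing $E$. Clearly $\mu(H(E))\leq\kappa(E)$. The set $\Av(E)$ consists of the differences that $E$ avoids.

\begin{definition}
A sequence $(w_N)$ of finitely supported probability measures on $\Gamma$ is \emph{equidistributed} if $\int\chi\,dw_N\to0$ for every nontrivial character $\chi$. A set $S\subset\Gamma$ is \emph{negligible} in $\Gamma$ if $w_N(S)\to0$ for every equidistributed sequence.
\end{definition}

The uniform measures on a F{\o}lner sequence are equidistributed. Translating each $w_N$ by its own element of $\Gamma$ preserves equidistribution. Consequently,
\begin{equation}\label{eq:local}
\begin{gathered}
\text{if $S$ is negligible and every finite subset of $S'$ has a translate in $S$,}\\
\text{then $S'$ is negligible.}
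\end{gathered}
\end{equation}
By a \emph{majorant of mean $p$} on $\Gamma$ we mean a nonnegative function $P=p+\sum_ic_i\chi_i$, where the sum is finite and each $\chi_i$ is a character of infinite order.

\begin{proposition}[Avoided differences]\label{prop:kneser}
Let $E$ be a measurable set in a $\Gamma$-system and let $\eta>0$. There are a positive integer $k_0$ and a majorant $P$ of mean at most $\max(0,1-2\kappa(E))+\eta$ such that, for every multiple $k$ of $k_0$, the set
$$
\{v\in\Av(E)\cap k\Gamma:P(v)<1\}
$$
is negligible in $k\Gamma$.
\end{proposition}

Transferring Kneser's inequality through a compact factor is a known method; see Griesmer \cite{Griesmer} and Bj\"orklund and Fish \cite{BF}. We need a version for systems that need not be ergodic, and for subgroups $k\Gamma$ that may have infinite index. It is proved in Section \ref{sec:kneser}.

\subsection{A structure theorem for sum-free sets}

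Along any nonprincipal ultrafilter, the averages $\E_{x\in F_N}$ converge to a mean on the bounded functions on $\Q$. This mean is given by a Radon probability measure $\mu$ on the Stone--\v{C}ech compactification of the discrete set $\Q$. We call $\mu$ an \emph{affine limit measure}. Subsets of $\Q$ are identified with their clopen closures, and bounded functions with their continuous extensions. The set $G$ has full measure, and functions on $G$ are extended by zero.

By \eqref{eq:folner}, the measure $\mu$ is preserved by the translations $x\mapsto x+b$ and the dilations $x\mapsto ax$. So it carries both a $\Q$-system and a $G$-system. We distinguish their objects by the superscripts $+$ and $\times$.

\begin{proposition}[Structure of sum-free sets]\label{prop:sumfree}
Let $C\subset G$ be sum-free and let $\mu$ be an affine limit measure. There is $\beta\in[0,1/3]$ such that, almost everywhere,
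$$
\E(1_C\mid\CK^\times)\leq\beta\qquad\text{and}\qquad\E(1_{C^{1/\ell}}\mid\CK^\times)\leq1-2\beta\quad\text{for all }\ell\geq1.
$$
\end{proposition}

Theorem \ref{thm:main} is deduced roughly as follows. Let $\gamma$ be the largest size of the multiplicative hull of a set with no ratio in $B$; the main case is $\gamma\leq1/2$. Proposition \ref{prop:sumfree} bounds the densities of $C$ and $C^{1/\ell}$ by $\beta\gamma$ and $(1-2\beta)\gamma$. Proposition \ref{prop:kneser} confines the high powers in $B$ to a multiplicatively structured set of density $1-2\gamma$. Up to small errors, therefore,
$$
d_\ell(C)\leq\frac23\beta\gamma+\frac13(1-2\beta)\min(\gamma,1-2\gamma)\leq\frac19.
$$

We prove Proposition \ref{prop:sumfree} in Section \ref{sec:sumfree} and carry out this deduction in Section \ref{sec:main}. Theorems \ref{thm:real} and \ref{thm:nonsquare} need only the first inequality of the proposition, and are proved in Section \ref{sec:sets}.

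\section{A Kneser-type theorem for hulls}\label{sec:kneser}

This section contains the proof of Proposition \ref{prop:kneser}. We begin with two standard facts, the first of which is Wiener's lemma.

\begin{lemma}\label{lem:wiener}
If $g\in L^2(\mu)$ is orthogonal to all eigenfunctions of a $\Gamma$-system, then $\{v:|\langle T_vg,g\rangle|\geq\delta\}$ is negligible for every $\delta>0$.
\end{lemma}

\begin{proof}
The spectral measure $\sigma$ of $g$ has no atoms. If $(w_N)$ is equidistributed, dominated convergence gives
$$
\int|\langle T_vg,g\rangle|^2\,dw_N(v)=\iint\Big(\int\chi\overline{\chi'}\,dw_N\Big)d\sigma(\chi)\,d\sigma(\chi')\to(\sigma\times\sigma)\{\chi=\chi'\}=0.
$$
The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $Z$ be a compact connected metrizable abelian group with Haar probability measure $m$. For every measurable $S\subset Z$,
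$$
m\{z:m(S\cap(S-z))>0\}\geq\min(1,2m(S)).
$$
\end{lemma}

\begin{proof}
Let $V_n$ be neighbourhoods shrinking to $0$. The functions $x\mapsto m((S-x)\cap V_n)/m(V_n)$ tend to $1_S$ in $L^1$, and along a subsequence almost everywhere. Let $K$ be a compact set of points at which this subsequence tends to $1$. For $x,x'\in K$, both $S-x$ and $S-x'$ fill more than half of some $V_n$. Hence $K-K$ lies in the set under consideration. Kneser's inequality for connected groups \cite{Kneser} gives $m(K-K)\geq\min(1,2m(K))$, and $m(K)$ can be taken arbitrarily close to $m(S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kneser}]
Write $\phi=\E(1_E\mid\CK)$ and $H=H(E)$.

\emph{A connected group.} Since $\Gamma$ is torsion-free, its dual $\wh\Gamma$ is divisible. The torsion subgroup of $\wh\Gamma$ is then divisible, so it has a torsion-free complement $\Lambda_0$. For $\lambda\in\Lambda_0$ let $\CH_\lambda$ be the closure in $L^2(\mu)$ of
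$$
\bigcup_{k\geq1}\{g:T_vg=\lambda(v)g\text{ for all }v\in k\Gamma\}.
$$
Distinct elements of $\Lambda_0$ differ on every $k\Gamma$, so these spaces are orthogonal. A character of $k\Gamma$ extends to $\Gamma$, and hence agrees with an element of $\Lambda_0$ on some $kk'\Gamma$. Thus $L^2(\CK)=\bigoplus_{\lambda\in\Lambda_0}\CH_\lambda$, and $\CH_1=L^2(\CI)$.

Choose a countable subgroup $\Lambda\subset\Lambda_0$ such that $\CH=\bigoplus_{\lambda\in\Lambda}\CH_\lambda$ contains $\min(r\phi,1)$ for all positive integers $r$. Then $\CH$ contains $\phi$ and $1_H$. Let $Z$ be the dual of the discrete group $\Lambda$, written additively. It is compact, metrizable and connected. We regard each $\lambda\in\Lambda$ as a character of $Z$, and define $\iota:\Gamma\to Z$ by $\lambda(\iota(v))=\lambda(v)$. No nontrivial $\lambda\in\Lambda$ is trivial on $k\Gamma$, so $\iota(k\Gamma)$ is dense for every $k$.

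Let $U_z$ act on $\CH_\lambda$ as multiplication by $\lambda(z)$. This defines a strongly continuous unitary representation of $Z$ on $\CH$, and $\int U_z\,dm(z)$ is the projection onto $L^2(\CI)$. Given $z$, choose $v_n\in n!\,\Gamma$ with $\iota(v_n)\to z$. Then $T_{v_n}\to U_z$ strongly on $\CH$. It follows that $0\leq U_z\phi\leq1$ and $U_z\min(r\phi,1)=\min(rU_z\phi,1)$. Letting $r\to\infty$ gives
\begin{equation}\label{eq:support}
U_z1_H=1_{\{U_z\phi>0\}}.
\end{equation}

\emph{The zero set of the correlation.} Choose a measurable $\Psi:Z\times\Omega\to[0,1]$ with $\Psi(z,\cdot)=U_z\phi$ for almost every $z$. Put $S_\omega=\{z:\Psi(z,\omega)>0\}$. Integrating \eqref{eq:support} over $z$ shows that $m(S_\omega)=\E(1_H\mid\CI)(\omega)$ almost everywhere.

The function $\psi(z)=\langle U_z\phi,\phi\rangle$ is continuous, and by unitarity
$$
\psi(z)=\int_\Omega\int_Z\Psi(y+z,\omega)\Psi(y,\omega)\,dm(y)\,d\mu(\omega).
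$$
By Fubini's theorem, for almost every $\omega$ we have $m(S_\omega\cap(S_\omega-z))=0$ for almost every zero $z$ of $\psi$. Apply Lemma \ref{lem:compact} to $S_\omega$ and take the essential supremum of $m(S_\omega)$. This yields
$$
m\{\psi=0\}\leq\max(0,1-2\kappa(E)).
$$

\emph{The majorant.} Choose $\delta>0$ with $m\{\psi\leq2\delta\}\leq m\{\psi=0\}+\eta/2$. By Urysohn's lemma and the Stone--Weierstrass theorem, there is a nonnegative trigonometric polynomial on $Z$ that is at least $1$ on $\{\psi\leq2\delta\}$ and has integral at most $m\{\psi=0\}+\eta$. Its composition $P$ with $\iota$ is a majorant whose mean satisfies the required bound.

For a suitable $k_0$, we can approximate $\phi$ within $\delta/2$ in $L^2$ by a finite sum of eigenfunctions of $k_0\Gamma$ with eigenvalues in $\Lambda$. Then $\|T_v\phi-U_{\iota(v)}\phi\|_2\leq\delta$ for all $v\in k_0\Gamma$. Let $k$ be a multiple of $k_0$, and let $v\in\Av(E)\cap k\Gamma$ satisfy $P(v)<1$. Then $\psi(\iota(v))>2\delta$, so $\langle T_v\phi,\phi\rangle>\delta$. With $g=1_E-\phi$ we have
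$$
0=\langle T_v1_E,1_E\rangle=\langle T_v\phi,\phi\rangle+\langle T_vg,g\rangle,
$$
and hence $|\langle T_vg,g\rangle|>\delta$. Since $g$ is orthogonal to all eigenfunctions of $k\Gamma$, Lemma \ref{lem:wiener} shows that such $v$ form a negligible subset of $k\Gamma$.
\end{proof}

\section{A structure theorem for sum-free sets}\label{sec:sumfree}

We now prove Proposition \ref{prop:sumfree}, together with a form of it for abstract systems. The independence of the two operations comes from the following lemma. Part (i) is Weyl's theorem over $\Q$, and part (ii) is a variant of the orthogonality argument of Daboussi and K\'atai \cite{Katai}.

\begin{lemma}\label{lem:orth}
Let $\chi$ be a nontrivial character of $(\Q,+)$.
\begin{enumerate}
\item[(i)] For every nonconstant $R\in\Q[x]$ we have $\E_{x\in F_N}\chi(R(x))\to0$.
\item[(ii)] Let $\mu$ be an affine limit measure. Suppose that $g\in L^2(\mu)$ is an additive eigenfunction with eigenvalue $\chi$, or that $g(x)=\chi(x^\ell)$ with $\ell\geq1$. Then $\E(g\mid\CK^\times)=0$.
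\end{enumerate}
\end{lemma}

\begin{proof}
Note that $b\mapsto\chi(cb)$ is nontrivial for every nonzero $c\in\Q$.

For (i), it is enough to show that $\int\chi\circ R\,d\mu=0$ for every affine limit measure. We use induction on the degree. If $R$ is linear, then $\chi\circ R$ is an eigenfunction with nontrivial eigenvalue, so its integral vanishes. Otherwise $R(x+b)-R(x+b')$ is nonconstant and of smaller degree whenever $b\neq b'$. The translates of $\chi\circ R$ are therefore orthonormal. They all have the same integral, which must be zero by Bessel's inequality.

For (ii), we observe that the dilates $T^\times_ag$, $a\in G$, are pairwise orthogonal. In the first case they have the distinct eigenvalues $b\mapsto\chi(ab)$. In the second case we apply (i) to $(a^\ell-a'^\ell)x^\ell$. If $h$ is an eigenfunction of $G^{[k]}$, then $|\langle T_a^\times g,h\rangle|=|\langle g,h\rangle|$ for all $a\in G^{[k]}$. Bessel's inequality gives $\langle g,h\rangle=0$, and such $h$ span a dense subspace of $L^2(\CK^\times)$.
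\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sumfree}]
Put $H=H^+(C)$ and $\beta=\kappa^+(C)$. Since $C$ is sum-free, $C\subset\Av^+(C)$. Let $\eta>0$ and apply Proposition \ref{prop:kneser} with $\Gamma=\Q$, where $k\Gamma=\Gamma$ for all $k$. We obtain a majorant $P$ on $\Q$ of mean $p\leq\max(0,1-2\beta)+\eta$ such that $\{c\in C:P(c)<1\}$ is negligible.

By Lemma \ref{lem:orth}(i), the images under $x\mapsto x^\ell$ of the uniform measures on $F_N$ are equidistributed in $\Q$. Hence
\begin{equation}\label{eq:major}
1_{C^{1/\ell}}(x)\leq P(x^\ell)\qquad\text{almost everywhere.}
\end{equation}
Take $\ell=1$. The set $\{P\geq1\}$ is $\CK^+$-measurable and contains $C$ up to a null set, so $1_H\leq P$. As $\E(P\mid\CI^+)=p$, we get $\beta\leq p$. Letting $\eta\to0$ gives $\beta\leq\max(0,1-2\beta)$, so $\beta\leq1/3$.

The function $1_H-\E(1_H\mid\CI^+)$ lies in the closed span of the additive eigenfunctions with nontrivial eigenvalue. By Lemma \ref{lem:orth}(ii),
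$$
\E(1_C\mid\CK^\times)\leq\E(1_H\mid\CK^\times)=\E\big(\E(1_H\mid\CI^+)\mid\CK^\times\big)\leq\beta.
$$
The same lemma applied to \eqref{eq:major} gives $\E(1_{C^{1/\ell}}\mid\CK^\times)\leq p\leq1-2\beta+\eta$, and $\eta$ is arbitrary.
\end{proof}

The next statement is a conditional version of the bound $\nu(E)\leq1/3$ underlying \cite{Eberhard}.

\begin{corollary}\label{cor:third}
Let $(\Omega,\nu,T)$ be a $G$-system. Let $E$ be a measurable set such that $\{a\in G:T_a\omega\in E\}$ is sum-free for almost every $\omega$. Then $\E(1_E\mid\CZ)\leq1/3$ for every $\sigma$-algebra $\CZ$ generated by a family of eigenfunctions.
\end{corollary}

\begin{proof}
By the tower property, we may assume that $\CZ$ is generated by all the eigenfunctions. Let $R$ be a finite sum of bounded eigenfunctions, and put $g=(1_E-1/3)|R|^2$. For almost every $\omega$, the function $a\mapsto|R(T_a\omega)|^2$ is a linear combination of characters of $G$. It is therefore $\CK^\times$-measurable for every affine limit measure, and Proposition \ref{prop:sumfree} gives
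$$
\limsup_{N\to\infty}\E_{a\in F_N}g(T_a\omega)\leq0.
$$
By Fatou's lemma and invariance, $\int g\,d\nu\leq0$. For $S\in\CZ$ we may let $R\to1_S$ in $L^2$, which gives $\nu(E\cap S)\leq\nu(S)/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $B$ and $\eta$. Let $\gamma\in[0,1]$ be the supremum of $\kappa(E)$ over all $j\geq1$, all $G^{[j]}$-systems, and all measurable sets $E$ in them with
$$
B\cap G^{[j]}\subset\Av(E).
$$
Choose such $j$ and $E$ with $\kappa(E)\geq\gamma-\eta$. Proposition \ref{prop:kneser} provides a multiple $\ell_0$ of $j$ and a majorant $P=p+\sum_ic_i\chi_i$ on $G^{[j]}$ with
\begin{equation}\label{eq:p}
p\leq\max(0,1-2\gamma)+3\eta,
\end{equation}
such that $S_\ell=\{b\in B\cap G^{[\ell]}:P(b)<1\}$ is negligible in $G^{[\ell]}$ whenever $\ell_0\mid\ell$.

Let $\ell$ be a multiple of $\ell_0$ and let $C$ be an $\ell$-limit of $B$. Since $B$ is doubly free, $C$ is sum-free and no ratio of two elements of $C$ lies in $B$. Choose an affine limit measure $\mu$ with
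$$
d_\ell(C)=\frac23\mu(C)+\frac13\mu(C^{1/\ell}),
$$
and let $\beta\leq1/3$ be given by Proposition \ref{prop:sumfree}. We estimate the two terms separately.

\begin{lemma}\label{lem:first}
We have $\mu(C)\leq\beta\min(\gamma,1/2)$.
\end{lemma}

\begin{proof}
Since $B\subset\Av^\times(C)$, the definition of $\gamma$ gives $\mu(H^\times(C))\leq\gamma$. Thus
$$
\mu(C)=\int_{H^\times(C)}\E(1_C\mid\CK^\times)\,d\mu\leq\beta\gamma.
$$
Now suppose that $\mu(C)>\beta/2$; in particular $\beta\geq\mu(C)>0$. Let $\CZ\subset\CK^\times$ be generated by the eigenfunctions of $G$ itself. Put $\phi=\E(1_C\mid\CZ)$ and $g=1_C-\phi$, so that $\phi\leq\beta$. Integrating $(\beta-\phi)(\beta-T_a^\times\phi)\geq0$ gives
$$
\langle T_a^\times\phi,\phi\rangle\geq\delta:=2\beta\mu(C)-\beta^2>0\qquad(a\in G).
$$
For $b\in B$ we have $\langle T_b^\times1_C,1_C\rangle=0$, and so $|\langle T_b^\times g,g\rangle|\geq\delta$. By Lemma \ref{lem:wiener}, the set $B$ is negligible in $G$. By \eqref{eq:local}, so is $C$. But $(F_N)$ is a F{\o}lner sequence in $G$, so $\mu(C)=0$, a contradiction.
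\end{proof}

\begin{lemma}\label{lem:second}
We have $\mu(C^{1/\ell})\leq(1-2\beta)\min(\gamma,p)$.
\end{lemma}

\begin{proof}
The map $a\mapsto a^\ell$ is an isomorphism from $G$ to $G^{[\ell]}$. Letting $a^\ell$ act by $x\mapsto ax$, we may regard the multiplicative system as a $G^{[\ell]}$-system with the same hulls. If $a^\ell\in B$, then $x$ and $ax$ cannot both lie in $C^{1/\ell}$. Hence $\mu(H^\times(C^{1/\ell}))\leq\gamma$. Integrating the second inequality of Proposition \ref{prop:sumfree} over this hull gives $\mu(C^{1/\ell})\leq(1-2\beta)\gamma$.

For the other bound, write $C$ as an increasing union of finite sets $Y_n$, and choose $t_n\in G$ with $t_n^\ell Y_n\subset B$. After passing to a subsequence, each $\chi_i(t_n^\ell)$ converges. The functions $x\mapsto P((t_nx)^\ell)$ then converge on $G$ to a nonnegative function
$$
Q(x)=p+\sum_ic_i'\chi_i(x^\ell).
$$
Each $\chi_i$ has infinite order, so $x\mapsto\chi_i(x^\ell)$ is a nontrivial character of $G$. Thus $Q$ is $\CK^\times$-measurable and $\int Q\,d\mu=p$.

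Let $S'=\{x\in C^{1/\ell}:Q(x)<1\}$. If $x\in S'$, then $(t_nx)^\ell\in S_\ell$ for all large $n$. By \eqref{eq:local} and the isomorphism above, $S'$ is negligible in $G$, so $\mu(S')=0$. Proposition \ref{prop:sumfree} now gives
$$
\mu(C^{1/\ell})\leq\int1_{C^{1/\ell}}\,Q\,d\mu\leq(1-2\beta)p,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\gamma'=\min(\gamma,1/2)$ and $h=\min(\gamma',1-2\gamma')$. By \eqref{eq:p} we have $\min(\gamma,p)\leq h+3\eta$. Lemmas \ref{lem:first} and \ref{lem:second} give
$$
d_\ell(C)\leq\frac{2\beta\gamma'+(1-2\beta)h}{3}+\eta=\frac{h+2\beta(\gamma'-h)}{3}+\eta.
$$
Since $\beta\leq1/3$ and $h\leq\gamma'$, this is at most $(h+2\gamma')/9+\eta$. Finally $h+2\gamma'\leq1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:real} and \ref{thm:nonsquare}}\label{sec:sets}

By Example \ref{ex:lower}, only the upper bounds remain. Both constructions consist of layers, each almost invariant under any given finite set of rational dilations. Corollary \ref{cor:third} shows that a sum-free set fills at most a third of its multiplicative hull in each layer. Product-freeness then limits how the hulls of different layers overlap.

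We use the following standard fact. Let a countable abelian group with F{\o}lner sequence $(\Phi_N)$ act by homeomorphisms on a compact metrizable space $\Omega$, and let $W:\Omega\to\R$ be continuous. Then
\begin{equation}\label{eq:ergodic}
\limsup_{N\to\infty}\max_{\omega\in\Omega}\E_{u\in\Phi_N}W(T_u\omega)\leq\sup_{\nu\text{ ergodic}}\int W\,d\nu.
\end{equation}
Indeed, weak limit points of the orbit averages are invariant, and the maximum of $\int W\,d\nu$ over invariant probability measures is attained at an extreme point.

We also need a form of van der Corput's lemma. We apply it as in Furstenberg's proof of Roth's theorem \cite{Furstenberg}. From now on groups are written multiplicatively.

\begin{lemma}\label{lem:vdc}
Let $\Gamma$ be a countable abelian group with F{\o}lner sequence $(\Phi_N)$, and let $(x_w)_{w\in\Gamma}$ be a bounded family in a Hilbert space. Suppose that
$$
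\lim_{N\to\infty}\E_{w\in\Phi_N}\langle x_{wh},x_w\rangle=\int\chi(h)\,d\sigma(\chi)\int\chi(h)\,d\sigma'(\chi)\qquad(h\in\Gamma),
$$
where $\sigma,\sigma'$ are finite positive measures on $\wh\Gamma$, at least one of which has no atoms. Then $\E_{w\in\Phi_N}x_w\to0$.
\end{lemma}

\begin{proof}
For each $M$, the F{\o}lner property and the Cauchy--Schwarz inequality give
$$
\limsup_N\|\E_{w\in\Phi_N}x_w\|^2\leq\limsup_N\E_{w\in\Phi_N}\|\E_{h\in\Phi_M}x_{wh}\|^2=\int|\E_{h\in\Phi_M}\chi(h)|^2\,d(\sigma*\sigma').
$$
As $M\to\infty$, the right side tends to $(\sigma*\sigma')(\{1\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\eps>0$. By \cite{EGM}, there is a finite set $J$ of positive integers whose sum-free subsets all have size at most $(1/3+\eps)|J|$. Let $D$ be the group of positive reals having a rational $k$th power for some $k\geq1$. It is countable, torsion-free and divisible. Fix a F{\o}lner sequence $(\Phi_N)$ in $D$. For transcendental $\tau>0$ put
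$$
A_{N,\tau}=\{(\tau u)^j:u\in\Phi_N,\ j\in J\}.
$$
This is a subset of $\R\setminus\{0,1\}$ of size $|J||\Phi_N|$. If $B\subset A_{N,\tau}$ is doubly free, then the sets $B_j=\{u\in D:(\tau u)^j\in B\}$, $j\in J$, have two properties.
\begin{enumerate}
\item[(a)] For all $j\in J$ and $u\in D$, the set $\{a\in G:ua^{1/j}\in B_j\}$ is sum-free.
\item[(b)] If $i,j,i+j\in J$, there are no $u,w\in D$ with $uw^j\in B_i$, $uw^{-i}\in B_j$ and $u\in B_{i+j}$.
\end{enumerate}
Let $\Omega$ be the compact space of all families $(B_j)_{j\in J}$ of subsets of $D$ satisfying (a) and (b). The group $D$ acts by $T_u(B_j)_j=(u^{-1}B_j)_j$. Let $E_j\subset\Omega$ be the clopen set on which $1\in B_j$.

Let $\nu$ be an ergodic measure on $\Omega$, let $\CZ$ be generated by the eigenfunctions of $D$, and put $\phi_j=\E(1_{E_j}\mid\CZ)$. By (a), Corollary \ref{cor:third} applies to the action $a\mapsto T_{a^{1/j}}$ of $G$. Thus $\phi_j\leq1/3$.

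Suppose that $i,j,i+j\in J$. For bounded real functions $g,g'$ put $x_w=T_{w^j}g\cdot T_{w^{-i}}g'$. Every nonzero power map is an automorphism of $D$, so the mean ergodic theorem for $w\mapsto T_{w^{i+j}}$ gives
$$
\lim_N\E_{w\in\Phi_N}\langle x_{wh},x_w\rangle=\langle T_{h^j}g,g\rangle\langle T_{h^{-i}}g',g'\rangle.
$$
By Lemma \ref{lem:vdc}, the averages of $x_w$ tend to zero if $g$ or $g'$ is orthogonal to $L^2(\CZ)$. By (b),
$$
\int T_{w^j}1_{E_i}\cdot T_{w^{-i}}1_{E_j}\cdot1_{E_{i+j}}\,d\nu=0\qquad(w\in D).
$$
In the limiting average over $w$ we may replace $1_{E_i}$ and $1_{E_j}$ by $\phi_i$ and $\phi_j$. The first two factors are then $\CZ$-measurable, so we may also replace $1_{E_{i+j}}$ by $\phi_{i+j}$. Hence
$$
L(w)=\int T_{w^j}\phi_i\cdot T_{w^{-i}}\phi_j\cdot\phi_{i+j}\,d\nu
$$
has mean zero. The function $L$ is nonnegative. It is also almost periodic, because $\phi_i$ and $\phi_j$ are $L^2$-limits of finite sums of eigenfunctions. So $L$ vanishes identically, and $L(1)=0$ shows that $\phi_i\phi_j\phi_{i+j}=0$ almost everywhere.

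Thus $\{j\in J:\phi_j(\omega)>0\}$ is sum-free for almost every $\omega$, and
$$
\sum_{j\in J}\nu(E_j)=\int\sum_{j\in J}\phi_j\,d\nu\leq\frac13\Big(\frac13+\eps\Big)|J|.
$$
Apply \eqref{eq:ergodic} with $W=\sum_j1_{E_j}$. We find $N$ such that, for every $\tau$, each doubly free subset of $A_{N,\tau}$ has size at most $(1/9+\eps)|A_{N,\tau}|$. Algebraically independent values of $\tau$ give disjoint sets. Taking a union of these sets and adding fewer than $|J||\Phi_N|$ further numbers, we obtain $f(n)\leq(1/9+\eps)n+O_\eps(1)$.
\end{proof}

For non-squares the layers are indexed by the edges of a complete graph, and Mantel's theorem replaces the theorem of Eberhard, Green and Manners.

\begin{lemma}\label{lem:mantel}
For every $r\geq3$ there are nonempty finite sets $Y_1,\dots,Y_r\subset G$ with the following property. If $B_{ij}\subset G$, $1\leq i<j\leq r$, are sum-free sets such that $(B_{ij}\cdot B_{jk})\cap B_{ik}=\emptyset$ whenever $i<j<k$, then
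$$
\sum_{i<j}\frac{|B_{ij}\cap Y_j|}{|Y_j|}\leq\frac{r^2}{12}+1.
$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact space of such families. The Cartesian power $\Gamma=G^r$ acts on it by $T_u(B_{ij})=(u_iu_j^{-1}B_{ij})$. Let $E_{ij}$ be the clopen set on which $1\in B_{ij}$. It is invariant under $\Gamma_{ij}=\{u:u_i=u_j\}$. Write $T^{(j)}$ for the action of the $j$th factor $G$.

Let $\nu$ be ergodic, let $\CZ$ be generated by the eigenfunctions of $\Gamma$, and put $\phi_{ij}=\E(1_{E_{ij}}\mid\CZ)$. This function is $\Gamma_{ij}$-invariant. Corollary \ref{cor:third}, applied to $T^{(j)}$, gives $\phi_{ij}\leq1/3$.

Fix $i<j<k$. The projections onto the $\Gamma_{ij}$-invariant and the $\Gamma_{jk}$-invariant functions commute, and $\Gamma_{ij}\Gamma_{jk}=\Gamma$. By ergodicity, functions of these two kinds are uncorrelated. Let $g$ and $g'$ be bounded real functions invariant under $\Gamma_{ij}$ and $\Gamma_{jk}$ respectively, and put $x_w=T_w^{(j)}(gg')$. Then
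$$
\langle x_{wh},x_w\rangle=\langle T_h^{(j)}g,g\rangle\langle T_h^{(j)}g',g'\rangle.
$$
The projection of $g$ onto an eigenspace of $T^{(j)}$ is $\Gamma_{ij}$-invariant, and so lies in an eigenspace of $\Gamma$. The same holds for $g'$, with $\Gamma_{jk}$ in place of $\Gamma_{ij}$. If $g$ or $g'$ is orthogonal to $L^2(\CZ)$, Lemma \ref{lem:vdc} therefore shows that the averages of $x_w$ tend to zero. As $E_{ik}$ is $T^{(j)}$-invariant, this gives $\int_{E_{ik}}gg'\,d\nu=0$. Consequently
$$
\int\phi_{ij}\phi_{jk}\phi_{ik}\,d\nu=\int_{E_{ik}}\phi_{ij}\phi_{jk}\,d\nu=\nu(E_{ij}\cap E_{jk}\cap E_{ik})=0.
$$
For almost every $\omega$, the graph $\{ij:\phi_{ij}(\omega)>0\}$ is thus triangle-free. By Mantel's theorem it has at most $r^2/4$ edges, so $\sum_{i<j}\nu(E_{ij})\leq r^2/12$.

For each $N$, choose $Y_1,\dots,Y_r$ successively from a F{\o}lner sequence of $G$, beyond its $N$th term, so that $|u^{-1}Y_j\triangle Y_j|\leq|Y_j|/N$ whenever $i<j$ and $u\in Y_i$. As $N$ varies, the products $Y_1\times\dots\times Y_r$ form a F{\o}lner sequence in $\Gamma$. For $u$ uniform in such a product, the law of $u_j/u_i$ is within $1/N$ of the uniform measure on $Y_j$ in total variation. The lemma now follows from \eqref{eq:ergodic} with $W=\sum_{i<j}1_{E_{ij}}$ and $N$ large.
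\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsquare}]
Take $Y_1,\dots,Y_r$ from Lemma \ref{lem:mantel}. These sets may have different sizes, and we compensate by using more copies of the smaller ones. Let
$$
X=\prod_{i<j}\Z/|Y_j|\Z.
$$
Form a graph on $\{1,\dots,r\}\times X$ by joining $(i,a)$ to $(j,b)$, for $i<j$, when $a_{ij}=b_{ij}$. Assign distinct primes $q_{i,a}$ to its vertices, none dividing a numerator or denominator of an element of $\bigcup_jY_j$. Let $M$ be a square divisible by all these primes and all these denominators. Define
$$
A=\Big\{M^{j-i}\frac{q_{j,b}}{q_{i,a}}\,u:\ i<j,\ (i,a)\text{ is joined to }(j,b),\ u\in Y_j\Big\}.
$$
These numbers are positive integers. Among the assigned primes, exactly $q_{i,a}$ and $q_{j,b}$ occur in the displayed number to an odd power. The numbers are therefore distinct non-squares. Each pair $i<j$ contributes $|X|^2$ of them, so $|A|=\binom r2|X|^2$.

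Choose $(a^1,\dots,a^r)$ uniformly from the subgroup of $X^r$ defined by $a^i_{ij}=a^j_{ij}$ for all $i<j$. Different equations involve different coordinates. Hence $((i,a^i),(j,a^j))$ is uniform among the edges between the $i$th and $j$th parts. If $B\subset A$ is doubly free, then the sets
$$
B_{ij}=\Big\{u\in Y_j:M^{j-i}\frac{q_{j,a^j}}{q_{i,a^i}}\,u\in B\Big\}
$$
satisfy the hypotheses of Lemma \ref{lem:mantel}. Taking expectations gives $|B|/|X|^2\leq r^2/12+1$, that is,
$$
|B|\leq\Big(\frac16+O\Big(\frac1r\Big)\Big)|A|.
$$
Disjoint choices of primes give disjoint sets $A$. Taking a union of these and adding fewer than $|A|$ further non-squares, we obtain $f_0(n)\leq(1/6+O(1/r))n+O_r(1)$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
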